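\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
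\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\uk}{\underline{k}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SP}[2]{\langle #1|#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vo}{\varpi}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The semi-group kernel in NRQED]{A criterion for the continuity of the
semi-group kernel in non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the operator-valued integral kernel of a Pauli-Fierz semi-group is continuous in
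the operator norm. The configuration space is any open set, spin is included, and the classical
vector potential and the coupling function are only locally square-integrable. We assume local Kato
conditions on the spin terms, the negative part of the potential, and the infra-red part of the
coupling function; the last one is void for massive bosons. Then the kernel is norm continuous and
injective on the diagonal, if and only if an explicit gauge function is continuous and the gauge
transformed coefficients satisfy a local Kato condition. In the standard model the infra-red
condition is necessary, too. For bounded coupling functions with bounded divergence we allow for
unbounded weights on both sides of the kernel. With Coulomb potentials the weighted kernel is then
locally Lipschitz continuous, and this cannot be improved to differentiability.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
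\tableofcontents

\section{Introduction}\label{sec-intro}

\noindent
This article is about the heat kernel of non-relativistic particles that are minimally coupled to a
quantized radiation field. The Hamiltonian is formally given by
\begin{equation}\label{H-formal}
H=\tfrac12\big(-i\nabla-A-\vp(G)\big)^2+\Id\Gamma(\omega)+a(F)+a(F)^*+V,
\end{equation}
where $A$ and $V$ are classical potentials, $\omega$ is the boson dispersion relation, $G$
determines the quantized vector potential, and $F$ a linear coupling such as the Zeeman term. The
kernel $T_t(x,y)$ of $e^{-tH}$ takes values in the bounded operators on a Fock space. We ask for which
coefficients it depends continuously on $x$ and $y$ in the operator norm.

For Schr\"odinger operators, sufficient conditions are classical
\cite{AizenmanSimon1982,Simon1982}. Broderix, Hundertmark, and Leschke \cite{BHL2000} obtained a
continuous kernel for Kato decomposable $V$ when $|A|^2$ and $\Div A$ are in the local Kato class
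$\cK_\loc$. (They also report that Hundertmark relaxed the conditions on $A$. We have not seen that
work and claim no priority for sufficient conditions in the purely classical case.)
H\"older estimates can be found in \cite{FuerstGueneysu2021,Gueneysu2019,Simon1982}.
For the operator \eqref{H-formal}, the strongest result that we know of is due to Matte
\cite[Thm.~9.1]{Matte2016}. He proved joint norm continuity of the kernel, with a weight on its left,
on $\RR^\nu$, for $A=0$, Kato decomposable $V$, and bounded, twice continuously differentiable $G$.
Later he derived Feynman-Kac formulas on arbitrary open sets for $A,G\in L^2_\loc$ and $F=0$
\cite{Matte2021}. We are not aware of continuity results for the kernel in that generality, nor of
necessary conditions.

Our main result, Thm.~\ref{thm-main}, gives a necessary and sufficient condition for
$A,G\in L^2_\loc$. With a cut-off function $\chi$, put
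$$
\lambda:=-(1-\Delta)^{-1}\Div(\chi A),\qquad\Lambda:=-(1+\omega-\Delta)^{-1}\Div(\chi G).
$$
On a ball near which $\chi=1$, the kernel is norm continuous and injective on the diagonal, if and
only if $\lambda$ and $(1+\omega^{-1})^{1/2}\Lambda$ are continuous and
$$
V_++|A-\nabla\lambda|^2+\lambda^2+\|G-\nabla\Lambda\|^2+\|(1+\omega)^{1/2}\Lambda\|^2\in\cK_\loc.
$$
In the Coulomb gauge the criterion reduces to $V_++|A|^2+\|G\|^2\in\cK_\loc$. In any gauge it is met
by Kato decomposable $V$ and by measurable, locally bounded $A$ and $(1+\omega^{-1})^{1/2}G$.
The boundary conditions play no role, and the kernel is holomorphic in the time parameter.

The theorem is proved under local Kato conditions on the negative part of $V$, on
$\|\omega^{-1/2}F\|^2$, and on the infra-red part of $\|\omega^{-1/2}G\|^2$. We do not claim that
these standing assumptions are necessary in general. The last one is void if $\inf\omega>0$, and we
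show that it is necessary in the standard model of non-relativistic quantum electrodynamics (QED).

Our second result, Thm.~\ref{thm-weights}, concerns the weights of \cite[Thm.~9.1]{Matte2016}. We
put them on both sides of the kernel, drop all continuity assumptions on the coupling functions, and
give an explicit smallness condition for exponential weights. For molecular Coulomb potentials we
improve continuity to local Lipschitz continuity and show that the kernel has cusps.

The proofs are analytic and use several known devices. The pointwise bounds are subsolution
estimates in the spirit of \cite{AizenmanSimon1982}; such estimates were applied to eigenvectors of
Pauli-Fierz operators by Griesemer and Ku{\ss}maul \cite{GriesemerKussmaul}. Factorizing a kernel
through evaluation maps is familiar from \cite{Simon1982}, and so is, from elliptic theory, the
addition of a variable. Our gauge transformation combines the passage to the Coulomb gauge
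\cite{Leinfelder1983} with a dressing of Gross type \cite{Nelson1964}. It is controlled by Stein's
argument for singular integrals with power weights \cite{Stein1957}. In the proof of necessity we fix
a gauge by an orthogonality condition, as one does in the modulation theory of solitons.
Lipschitz continuity for Coulomb systems without radiation field goes back to Kato \cite{Kato1957},
and we use the Jastrow factor as in \cite{HHS2001}. The commutator bounds are relatives of those in
\cite[App.~A]{Matte2016}.

The article is organized as follows. Sect.~\ref{sec-def} contains the definitions and standing
assumptions. In Sect.~\ref{sec-local} we prove local estimates on weak solutions, and in
Sect.~\ref{sec-gauge} we construct the gauge transformation that makes them applicable.
The criterion is stated and proved in Sect.~\ref{sec-kernel}. Weights and cusps are treated in
Sect.~\ref{sec-weights}, and the commutator bounds in App.~\ref{app-comm}.

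\medskip

{\em General notation.} We write $\cD(T)$ and $\cQ(T)$ for domains and form domains, and $\cB$ for
spaces of bounded operators. Scalar products are anti-linear in the first entry. Vectors and
matrices with entries in a Hilbert space carry the Euclidean norm. A function defined almost
everywhere is called continuous if it has a continuous representative. The letter $c$ stands for
positive constants that may change from line to line.

\section{Definitions, assumptions, and earlier results}\label{sec-def}

\subsection{Bosonic Fock space}

Let $\fh=L^2(\cM,\mu)$ be separable, with $\mu$ $\sigma$-finite, and let $\omega:\cM\to(0,\infty)$ be
measurable. We put
$$
\ff:=L^2(\cM,\omega^{-1}\mu),\qquad\fk:=L^2(\cM,(1+\omega^{-1})\mu)=\fh\cap\ff.
$$
Let $\sF$ be the tensor product of $\CC^L$ with the bosonic Fock space over $\fh$. Its norm is denoted
by $|\cdot|$, and $\psi_0$ is the first basis vector of $\CC^L$ times the vacuum. We set
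$$
\Hf:=\Id\Gamma(\omega),\qquad\theta:=1+\Hf,\qquad\vt:=1+\Id\Gamma(\omega\wedge1).
$$
The annihilation, creation, and field operators, $\vp(f)=a(f)+a^\dagger(f)$, obey
\begin{equation}\label{rb}
\begin{gathered}
|a(f)\psi|\le\|f\|_\ff|\Hf^{1/2}\psi|,\qquad
|a^\dagger(f)\psi|\le\|f\|_\ff|\Hf^{1/2}\psi|+\|f\||\psi|,\\
|a(f)\psi|+|a^\dagger(f)\psi|\le3\|f\|_\fk|\vt^{1/2}\psi|.
\end{gathered}
\end{equation}
The first bound defines $a(f):\cQ(\theta)\to\sF$ for all $f\in\ff$; its adjoint $a(f)^*$ maps $\sF$ to
the dual of $\cQ(\theta)$. If $F$ is an $L\times L$ matrix with entries in $\ff$, then $a(F)$ is the
matrix $(a(F_{ij}))$.

We fix a conjugation $C$ on $\fh$ commuting with all $e^{-t\omega}$, $t>0$, and define the real
Hilbert spaces $\fh_C:=\{f\in\fh:Cf=f\}$ and $\fr:=\RR\oplus\fh_C$. For $\xi=(\lambda,\Lambda)\in\fr$, put
$$
\Phi(\xi):=\lambda+\vp(\Lambda),\quad W(\xi):=e^{i\Phi(\xi)},\quad
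m\xi:=(\lambda,(1+\omega)\Lambda),\quad\|\xi\|_\fk^2:=\lambda^2+\|\Lambda\|_\fk^2.
$$
The operators $\Phi(\xi)$ commute with each other. Hence
\begin{equation}\label{W-Lip}
|(W(\xi)-W(\xi'))\psi|\le|\Phi(\xi-\xi')\psi|\le c\|\xi-\xi'\|_\fk|\vt^{1/2}\psi|.
\end{equation}
We also recall the standard relations
\begin{equation}\label{Weyl}
\begin{split}
W(\xi)^*a(f)W(\xi)&=a(f)+i\SP{f}{\Lambda},\\
W(\xi)^*\Hf W(\xi)&=\Hf+a(i\omega\Lambda)+a(i\omega\Lambda)^*+\|\omega^{1/2}\Lambda\|^2.
\end{split}
\end{equation}
If $\omega^{1/2}\Lambda\in\fh$, then $W(\xi)$ preserves $\cQ(\theta)$, and both relations hold in the
form sense on $\cQ(\theta)$, for all $f\in\ff$. For $h\in\cD(\omega^{1/2})$, the coherent state
$\psi_h:=e^{a^\dagger(h)-a(h)}\psi_0$ satisfies
\begin{equation}\label{coherent}
|\Hf^{1/2}\psi_h|=\|\omega^{1/2}h\|,\qquad
\SP{\psi_h}{e^{i\vp(f)}\psi_h}=e^{-\|f\|^2/2+2i\Re\SP{f}{h}}.
\end{equation}

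\subsection{Kato classes}

Let $\gamma_n(z):=|z|^{2-n}$, $n\ge3$, and $\gamma_2(z):=\ln(2+1/|z|)$. For open $N\subset\RR^n$, we
write $q\in\cK_\loc(N)$ if
$$
\int_{|x-y|<r}\gamma_n(x-y)|q(y)|\Id y\longrightarrow0,\quad r\downarrow0,
$$
locally uniformly in $x\in N$. We write $q\in\cK(\RR^n)$ if the convergence is uniform on $\RR^n$.
Then $L^p_\loc\subset\cK_\loc\subset L^1_\loc$ for $p>n/2$, and $1_Kq\in\cK(\RR^n)$ for
$q\in\cK_\loc(N)$ and compact $K\subset N$. For $q\in\cK(\RR^n)$ and $\ve>0$,
\begin{equation}\label{fb}
\int|q||v|^2\le\ve\|\nabla v\|^2+c_\ve\|v\|^2,\quad v\in H^1(\RR^n);
\end{equation}
see \cite{AizenmanSimon1982}. Integrating $\gamma_{n+1}$ over one variable shows that an element of
$\cK_\loc(N)$ belongs to $\cK_\loc(\RR\times N)$ when it is regarded as a function of $(s,x)$.

The fundamental solution $\cG_t(z)=t^{(n-2)/2}\cG_1(t^{1/2}z)$ of $t-\Delta$ on $\RR^n$ satisfies,
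uniformly in $t\ge1$,
\begin{equation}\label{Green}
0\le\cG_t\le c\gamma_n,\qquad t^{j/2}|\nabla^l\cG_t(z)|\le c_{j,l}|z|^{2-n-j-l},\quad j+l\ge1.
\end{equation}
By the spectral theorem these become norm bounds when $t$ is a self-adjoint operator $\ge1$.

\subsection{Coefficients and Hamiltonians}

Let $\cO\subset\RR^\nu$ be open, $\nu\ge2$, and $\sH:=L^2(\cO,\sF)$. Except in Prop.~\ref{prop-IR},
we always assume the following:

\begin{hyp}\label{hyp}
$\bb:=(A,G)\in L^2_\loc(\cO,\fr^\nu)$. Furthermore, $V=V_++V_1$ with a scalar
$0\le V_+\in L^1_\loc(\cO)$ and a measurable, Hermitian matrix-valued $V_1$, and $F$ is a measurable
function whose values are $L\times L$ matrices with entries in $\ff$. For some $\omega_0>0$,
$$
|V_1|+\|F\|_\ff^2+\|1_{\{\omega\le\omega_0\}}G\|_\ff^2\in\cK_\loc(\cO).
$$
\end{hyp}

In particular, $\|\bb\|_\fk\in L^2_\loc$. Put $\cA:=\Phi(\bb)$ and $D:=\nabla-i\cA$. Let $\cQ_\loc$ be
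the space of all $u:\cO\to\sF$ such that $\theta^{1/2}u$, $V_+^{1/2}u$, and the distribution $Du$ are
locally square-integrable, and let $\cQ_{\mathrm c}$ consist of its compactly supported elements.
For $u\in\cQ_\loc$, we have $\cA u\in L^1_\loc$, so that $u\in W^{1,1}_\loc$. Since $\cA$ is symmetric,
\begin{equation}\label{dia}
|\nabla|u||\le|Du|.
\end{equation}
By \eqref{fb} and \eqref{dia}, the density
$$
\fe(\phi,u):=\tfrac12\SP{D\phi}{Du}+\SP{\Hf^{1/2}\phi}{\Hf^{1/2}u}+\SP{\phi}{Vu}
+\SP{\phi}{a(F)u}+\SP{a(F)\phi}{u}
$$
is locally integrable for all $\phi,u\in\cQ_\loc$.

\begin{defn}
A {\em realization} of \eqref{H-formal} is a self-adjoint operator $H$ in $\sH$, bounded from below,
such that $\cQ_{\mathrm c}\subset\cQ(H)\subset\cQ_\loc$ and whose form satisfies
$\fq[\phi,u]=\int\fe(\phi,u)$ for all $\phi\in\cQ_{\mathrm c}$ and $u\in\cQ(H)$.
\end{defn}

The inclusion $\cQ(H)\subset\cQ_\loc$ is continuous by the closed graph theorem. If the extension of
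$|V_1|+\|F\|_\ff^2$ by zero is in $\cK(\RR^\nu)$, then $\int\fe$ is semi-bounded and closable on
$\cQ_{\mathrm c}$ by \eqref{rb}, \eqref{fb}, and \eqref{dia}, and its closure defines the Dirichlet
realization. The Hamiltonians of \cite{Matte2016} are realizations with $\cO=\RR^\nu$.

\begin{ex}\label{ex-QED}
In the standard model for $N$ electrons, $\cO=\RR^{3N}$, $\cM=\RR^3\times\{0,1\}$, $\omega=|k|$,
$A=0$, and $V$ is the molecular Coulomb potential, which is in $\cK(\RR^{3N})$. The coupling function
is $G_x=(g(k)e^{-ik\cdot x_j}\epsilon(k,\cdot))_{j=1}^N$, with transversal polarization vectors
$\epsilon$ and a real, even $g\in L^2(\RR^3)$; see \cite[Ex.~2.2]{Matte2016}, also for the choice of
$C$. We have $\Div G=0$, and the Zeeman term satisfies $|F_x(k)|\le c|k||g(k)|$. Hence Hyp.~\ref{hyp}
holds if $\int(|k|^{-1}+|k|)g^2<\infty$. Without spin, $\int|k|^{-1}g^2<\infty$ suffices. The
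hypotheses of \cite{Matte2016} require $\int(|k|^{-1}+|k|^4)g^2<\infty$.
\end{ex}

\subsection{Integral kernels}

\begin{defn}
Let $N\subset\cO$ be open. We say that $e^{-tH}$ has a {\em continuous kernel on $N$}, if there is a
norm continuous $T_t:N\times N\to\cB(\sF)$ with
$$
(e^{-tH}\Psi)(x)=\int T_t(x,y)\Psi(y)\Id y,\quad\text{a.e. $x\in N$,}
$$
for all $\Psi\in\sH$ with compact support in $N$. The kernel is {\em non-degenerate} if $T_t(x,x)$ is
injective for every $x\in N$.
\end{defn}

In \cite[Thm.~9.1]{Matte2016} a continuous kernel on $\RR^\nu$ is obtained for $A=0$ and Kato
decomposable $V$, under these assumptions: $G\in C^2(\RR^\nu,\fh_C^\nu)$, $F$ is Lipschitz continuous
in $\fh$, and $G$, $\nabla G$, $F$ are bounded and continuous in $L^2((\omega^{-1}+\omega^2)\mu)$.
We shall not use that result.

\section{Local estimates on weak solutions}\label{sec-local}

\noindent
In this section $O\subset\RR^d$ is bounded and open, $d\ge3$, and $K$ is any compact subset of $O$.
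We fix a function $q\ge1$ on $O$ whose extension by zero is in $\cK(\RR^d)$ and write
$$
Ih(x):=\int_O|x-y|^{2-d}h(y)\Id y,\qquad\kappa(r):=\sup_{x\in\RR^d}I(1_{\{|x-\cdot|<r\}}q)(x).
$$
All constants and moduli of continuity depend only on $L$, $O$, $K$, and an upper bound on $\kappa$.
We pick $\rho\in C_0^\infty(\{|z|<1\})$ with $0\le\rho\le1$ and $\rho=1$ on $\{|z|\le1/2\}$.

\begin{lem}\label{lem-sub}
Let $f,g,h\ge0$ satisfy $qf,g,h\in L^1(O)$ and $-\Delta f+g\le qf+h$ in the sense of distributions.
Then $f+I(1_Kg)\le c(\|f\|_1+Ih)$ a.e. on $K$.
\end{lem}

\begin{proof}
Let $N_r$ be the Newton kernel times $\rho(\cdot/r)$. Then $-\Delta N_r$ differs from the Dirac
measure by a function bounded by $cr^{-d}$. Therefore,
\begin{equation}\label{mv}
f+N_r*g\le cr^{-d}\|f\|_1+N_r*(qf+h)\quad\text{a.e. on $\{\dist(\cdot,O^c)>r\}$.}
\end{equation}
Let $B\subset O$ be a ball of radius $r_0\le1$ and $\delta:=\dist(\cdot,B^c)$. We apply \eqref{mv} at
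$x\in B$ with the dyadic $r\in(\delta(x)/4,\delta(x)/2]$. As $\delta(y)\ge\delta(x)/2$ for $|x-y|<r$,
the function $\tilde f:=\delta^df$ satisfies
$$
\tilde f\le c(\|f\|_1+Ih)+S\tilde f\quad\text{a.e. on $B$,}\qquad S\phi:=cI(1_Bq\phi).
$$
One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Hence, for measurable $E\subset O$,
\begin{equation}\label{3G}
I(1_Eq\,Ih)\le2^{d-1}\|I(1_Eq)\|_\infty\,Ih.
\end{equation}
For small $r_0$ we thus have $S1\le\frac12$ and $SIh\le\frac12Ih$. By the symmetry of its kernel, $S$
also has norm at most $\frac12$ on $L^1(B,q\,\Id x)$, a space that contains $\tilde f$. Iteration
gives $\tilde f\le2c(\|f\|_1+Ih)+S^j\tilde f$, where $S^j\tilde f\to0$ in $L^1$. A covering argument
yields the bound on $f$, for every compact subset of $O$.

Now fix $r<\dist(K,O^c)/3$. By the bound on $f$, \eqref{mv}, and \eqref{3G},
$N_r*g\le c(\|f\|_1+Ih)$ a.e. on the $r$-neighborhood of $K$. Integrating over that neighborhood we get
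$\|1_Kg\|_1\le c(\|f\|_1+\|h\|_1)$. It remains to observe that
$I(1_Kg)\le cN_r*g+c\|1_Kg\|_1$ and $\|h\|_1\le cIh$ on $K$.
\end{proof}

\begin{lem}\label{lem-cont}
Let $w\in H^1(O,\sF)$ with $\theta^{1/2}w\in L^2$ be a weak solution of
$(\theta-\frac12\Delta)w=Y_0+\theta^{1/2}Y_1$. Suppose that, a.e. on $O$ and for some $g\ge0$,
$$
|w|\le1,\quad|Y_1|\le q^{1/2},\quad|\nabla w|+|Y_0|\le q+q^{1/2}g,\quad I(g^2)\le1.
$$
Then $w$ is continuous, with a modulus of continuity on $K$ that is independent of $w$.
\end{lem}

\begin{proof}
Multiplying $w$ by a cut-off function preserves the assumptions up to a constant factor. So we may
assume that $w$, $Y_0$, and $Y_1$ have compact supports. Then $w=\cG*Y_0+(\theta^{1/2}\cG)*Y_1$ with
$\cG:=2\cG_{2\theta}$, as one sees after applying spectral cut-offs of $\theta$. By scaling,
$\int|z|^{d-2}t\,\cG_t(z)^2\Id z$ is finite and independent of $t$, whence
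\begin{equation}\label{square}
\int|z|^{d-2}|\theta^{1/2}\cG(z)\psi|^2\Id z=c|\psi|^2,\quad\psi\in\sF.
\end{equation}
For $r\le1$, we split $\cG=\rho(\cdot/r)\cG+(1-\rho(\cdot/r))\cG$. By \eqref{Green} and the
Cauchy-Schwarz inequality, the first part applied to $Y_0$ is bounded by $c(\kappa(r)+\kappa(r)^{1/2})$.
To estimate its contribution from $Y_1$, we take the scalar product with a unit vector $\psi$ and use
\eqref{square}:
$$
\int_{|x-y|<r}|\theta^{1/2}\cG(x-y)\psi||Y_1(y)|\Id y\le c\kappa(r)^{1/2}.
$$
The second part contributes a function with Lipschitz constant at most
$cr^{-d}(\|Y_0\|_1+\|Y_1\|_1)\le cr^{-d}$. Thus $w$ is a uniform limit of Lipschitz functions, and
$|w(x)-w(x')|\le c\inf_{r\le1}(\kappa(r)^{1/2}+r^{-d}|x-x'|)$.
\end{proof}

Next, we consider operators of the form
\begin{equation}\label{def-L}
\cL=-\tfrac12\Delta+\Hf+i\cA\cdot\nabla+\tfrac12\cA^2+Z+a(F_1)+a(F_2)^*,\qquad\cA=\Phi(\bb),
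\end{equation}
where, in this section, $\bb:O\to\fr^d$ and the matrices $Z$, $F_1$, $F_2$ are arbitrary measurable
coefficients with $\|\bb\|_\fk^2+|Z|+\|F_1\|_\ff^2+\|F_2\|_\ff^2\le q$. Equations involving $\cL$ are
tested against functions $\zeta\psi$ with $\zeta\in C_0^\infty$ and $\psi\in\cD(\theta^2)$.

\begin{prop}\label{prop-local}
Let $\theta^{1/2}U\in L^2(O,\sF)$, $\vt^{-1/2}U\in H^1(O,\sF)$, and $\|U\|_{L^2}\le1$. Suppose that
$\cL U=X_0+\theta^{1/2}X_1$ with $|\vt X_0|\le q$ and $|\vt X_1|\le q^{1/2}$. Then $|\vt U|\le c$ on
$K$, and $U$ is continuous with a modulus of continuity on $K$ that is independent of $U$.
\end{prop}

\begin{proof}
{\em Step 1.} Let $n\in\{0,\frac12,1\}$, $\ve\in(0,1]$, $\Theta:=\vt^n(1+\ve\vt)^{-3}$, and
$w:=\Theta U$. Then $\vt^{3/2}w\in H^1$. By Lem.~\ref{lem-comm1}, $\Theta\cA\Theta^{-1}=\cA+R$ with
\begin{equation}\label{R-bd}
\|R\|\le cq^{1/2},\qquad\|R\cA\|+\|\cA R\|\le cq,
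\end{equation}
uniformly in $\ve$. The function $w$ solves
\begin{align*}
(-\tfrac12\Delta+\Hf)w&+i(\cA+R)\cdot\nabla w+\tfrac12(\cA+R)^2w+Zw\\
&+\Theta(a(F_1)+a(F_2)^*)\Theta^{-1}w=\Theta X_0+\theta^{1/2}\Theta X_1.
\end{align*}
By \eqref{fb} and Lem.~\ref{lem-comm1}, each term is continuous in the test function $\phi$ with
respect to $\|\phi\|_{H^1}+\|\theta^{1/2}\phi\|$, as long as $\phi$ is supported in a fixed compact set.
We may thus test with $\eta w$, where $0\le\eta\in C_0^\infty(O)$, and take the real part. With
$D=\nabla-i\cA$ we have
$$
\tfrac12|\nabla w|^2+\Re i\SP{\cA w}{\nabla w}+\tfrac12|\cA w|^2=\tfrac12|Dw|^2,\qquad
R\cdot\nabla w=R\cdot Dw+iR\cdot\cA w.
$$
Putting $f:=1+|w|^2$ and using \eqref{R-bd} and Lem.~\ref{lem-comm1}, we obtain
$$
-\tfrac14\Delta f+\tfrac12|Dw|^2+|\Hf^{1/2}w|^2\le cq^{1/2}f^{1/2}\big(|Dw|+|\theta^{1/2}w|\big)+cqf.
$$
Consequently, $-\Delta f+|Dw|^2+|\theta^{1/2}w|^2\le cqf$.

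{\em Step 2.} Suppose that $\vt^nU$ is bounded by constants in $L^2$ of each compact subset of $O$,
which is true for $n=0$. Lem.~\ref{lem-sub}, applied on a relatively compact open subset, gives
\begin{equation}\label{iter}
|w|^2+I\big(1_K(|Dw|^2+|\theta^{1/2}w|^2)\big)\le c\quad\text{a.e. on $K$,}
\end{equation}
uniformly in $\ve$. Since $\vt\le\theta$, monotone convergence shows that the supposition holds with
$n+\frac12$ in place of $n$. Hence \eqref{iter} holds for all three values of $n$, and $n=1$ yields
$|\vt U|\le c$ on $K$. For $n=\frac12$ we now have $|\nabla w|\le|Dw|+cq^{1/2}$ on $K$. Letting
$\ve\downarrow0$ we conclude that $g:=|\vt^{1/2}\nabla U|+|\theta^{1/2}U|$ satisfies $I(1_Kg^2)\le c$
a.e. on $K$.

{\em Step 3.} We have $(\theta-\frac12\Delta)U=Y_0+\theta^{1/2}Y_1$ with
\begin{align*}
Y_0&:=X_0+U-i\cA\cdot\nabla U-\tfrac12\cA^2U-ZU-a(F_1)U,\\
Y_1&:=X_1-\theta^{-1/2}a(F_2)^*U.
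\end{align*}
By Step~2, $|Y_0|\le c(q+q^{1/2}g)$ and $|Y_1|\le cq^{1/2}$ on compact sets. Therefore,
Lem.~\ref{lem-cont} applies to a constant multiple of $U$ on a neighborhood of $K$.
\end{proof}

\section{The gauge transformation}\label{sec-gauge}

\noindent
We return to the coefficients of Hyp.~\ref{hyp}. Let $B$ be an open ball with
$\overline B\subset\cO$, and let $\chi\in C_0^\infty(\cO,\RR)$ be equal to $1$ near $\overline B$. We define
\begin{equation}\label{def-xi}
\xi=(\lambda,\Lambda):=-(m-\Delta)^{-1}\Div(\chi\bb),\qquad\bb':=\bb-\nabla\xi,\qquad W_x:=W(\xi_x).
\end{equation}
Then $\xi\in H^1(\RR^\nu,\RR\oplus\fk)$, it takes values in $\fr$, and
\begin{equation}\label{div}
\Div\bb'=-m\xi\quad\text{on $B$.}
\end{equation}
The two conditions in our criterion are:
\begin{enumerate}
\item[(K)] $V_++\|\bb'\|^2+\|m^{1/2}\xi\|^2\in\cK_\loc(B)$.
\item[(C)] $\xi$ is continuous on $B$ with respect to $\|\cdot\|_\fk$.
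\end{enumerate}

The operator $1+\omega$ in \eqref{def-xi} is there to control $\omega^{1/2}\Lambda$, which appears when
the field energy is transformed. This control comes from the next lemma.

\begin{lem}\label{lem-CZ}
Let $E\in L^2(\RR^\nu,\fr^\nu)$, $e\in L^2(\RR^\nu,\fr)$, and $v:=(m-\Delta)^{-1}(\Div E+m^{1/2}e)$.
If $N$ is open and $\|E\|^2+\|e\|^2\in\cK_\loc(N)$, then $\|\nabla v\|^2+\|m^{1/2}v\|^2\in\cK_\loc(N)$.
\end{lem}

\begin{proof}
Put $w_r(z):=\gamma_\nu(z)(1\wedge(r/|z|))^{1/2}$. A non-negative $q\in L^1(\RR^\nu)$ is in
$\cK_\loc(N)$, if and only if $w_r*q\to0$ locally uniformly on $N$, as $r\downarrow0$. Indeed,
$w_r=\gamma_\nu$ on $\{|z|<r\}$, $w_r\le\gamma_\nu$, and $w_r\to0$ uniformly outside any neighborhood of
$0$. Moreover, uniformly in $r$,
\begin{equation}\label{w-ratio}
w_r(z)\le cw_r(z')\big((|z|/|z'|)\vee(|z'|/|z|)\big)^{\nu-1}.
\end{equation}
The map $T:(E,e)\mapsto(\nabla v,m^{1/2}v)$ is a Fourier multiplier of norm at most $1$ on $L^2$. By
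\eqref{Green}, its kernel is bounded by $c|x-y|^{-\nu}$ off the diagonal. Fix $x$ and let $1_j$ be the
indicator function of $\{2^j\le|x-\cdot|<2^{j+1}\}$. Then $\|1_iT1_j\|\le c2^{-\nu|i-j|/2}$: for
$|i-j|\le1$ we use the $L^2$-bound, and otherwise the kernel bound. By \eqref{w-ratio}, the norm of
$1_iT1_j$ on $L^2(w_r(x-y)\Id y)$ is at most $c2^{-|i-j|/2}$. Schur's test now gives
$$
w_r*\|T(E,e)\|^2\le c\,w_r*(\|E\|^2+\|e\|^2)
$$
at $x$, with $c$ independent of $x$ and $r$.
\end{proof}

\begin{lem}\label{lem-gauge}
Assume {\rm(K)}. Then there is an operator $\cL$ of the form \eqref{def-L} on $B$, with $\bb'$ in place
of $\bb$ and
$$
\|\bb'\|_\fk^2+|Z|+\|F_1\|_\ff^2+\|F_2\|_\ff^2\in\cK_\loc(B),
$$
such that the following holds. For $u\in\cQ_\loc$ and $u':=W^*u$, we have
$\theta^{1/2}u'\in L^2_\loc(B)$ and $\vt^{-1/2}u'\in H^1_\loc(B)$, with continuous dependence on $u$. For
$\zeta\in C_0^\infty(B)$ and $\psi\in\cD(\theta^2)$, we have $W\zeta\psi\in\cQ_{\mathrm c}$ and
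$\int\fe(W\zeta\psi,u)=\SP{\zeta\psi}{\cL u'}$.
\end{lem}

\begin{proof}
{\em Step 1.} We apply Lem.~\ref{lem-CZ} to $E=(0,1_{\{\omega\le\omega_0\}}\omega^{-1/2}\chi G)$ and $e=0$.
This controls the parts of $\|\bb'\|_\fk^2$ and $\|(1+\omega)\Lambda\|_\ff^2$ where $\omega\le\omega_0$.
The other parts are controlled by (K). Hence both functions are in $\cK_\loc(B)$.

{\em Step 2.} If $u\in W^{1,1}_\loc$ and $\vt^{1/2}u\in L^2_\loc$, then
$$
\nabla(W^{\pm1}u)=W^{\pm1}(\nabla u\pm i\Phi(\nabla\xi)u)\quad\text{in $L^1_\loc$.}
$$
For smooth $\xi$ this follows from the commutativity of the operators $\Phi(\cdot)$. In general we
mollify $\xi$ and pass to the limit along a subsequence converging a.e., using \eqref{rb}.
With $\cA':=\Phi(\bb')$ and $D':=\nabla-i\cA'$ we obtain $D(W\zeta\psi)=WD'(\zeta\psi)$ and $D'u'=W^*Du$.
By \eqref{Weyl},
$$
|\Hf^{1/2}W_x^{\pm1}\psi|\le|\Hf^{1/2}\psi|+\|\omega^{1/2}\Lambda_x\||\psi|,
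$$
and \eqref{rb} gives $|\vt^{-1/2}\nabla u'|\le|Du|+c\|\bb'\|_\fk|u|$. Together with \eqref{fb} and
\eqref{dia}, this proves the assertions on $u'$ and $W\zeta\psi$. It also follows from \eqref{Weyl} that
$\fe(W\phi,Wu')$ has the same form as $\fe(\phi,u')$, with $D$ replaced by $D'$, $F$ by
$F+i\omega\Lambda$, and $V$ by a matrix bounded by $|V|+c\|F\|_\ff^2+c\|\omega^{1/2}\Lambda\|^2$.

{\em Step 3.} For $\phi=\zeta\psi$, an integration by parts yields
\begin{equation}\label{ibp}
\int\SP{D'\phi}{D'u'}=\int\Big\{\SP{\nabla\phi}{\nabla u'}+2i\SP{\cA'\phi}{\nabla u'}
+\SP{\cA'^2\phi}{u'}+i\SP{\Phi(\Div\bb')\phi}{u'}\Big\}.
\end{equation}
Here $\vp(f)$ means $a(f)+a(f)^*$ for $f\in\ff$. To justify \eqref{ibp} we mollify $u'$. Since
$\bb'\in L^2_\loc(\RR\oplus\fk)$ and $\Div\bb'\in L^2_\loc(\RR\oplus\ff)$, all terms converge when
$\theta^{1/2}u'$ converges in $L^2_\loc$ and $\vt^{-1/2}u'$ in $H^1_\loc$. By \eqref{div} and Step~1, the
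last term in \eqref{ibp} gives admissible contributions to $Z$, $F_1$, and $F_2$.
\end{proof}

\section{Continuity of the integral kernel}\label{sec-kernel}

\noindent
We can now state the criterion. Condition (K) concerns the size of the coefficients modulo gauge
transformations. Condition (C) says that the gauge transformation itself is continuous.

\begin{thm}\label{thm-main}
Assume Hyp.~\ref{hyp}, let $H$ be any realization of \eqref{H-formal}, and let $t>0$. Let $B$ and $\xi$
be as in \eqref{def-xi}. Then the following holds:

\smallskip\noindent
{\rm(1)} $e^{-tH}$ has a non-degenerate continuous kernel on $B$, if and only if {\rm(K)} and {\rm(C)}
are satisfied.

\smallskip\noindent
{\rm(2)} Assume {\rm(K)}. Then $e^{-tH}$ has a kernel of the form $W_xT_t'(x,y)W_y^*$ on $B\times B$, with
a norm continuous $T_t'$. It has a continuous kernel on $B$, if and only if {\rm(C)} is satisfied.

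\smallskip\noindent
{\rm(3)} If $\cO$ is covered by balls satisfying {\rm(K)} and {\rm(C)}, then $e^{-zH}$ has a continuous
kernel $T_z$ on $\cO$ whenever $\Re z>0$. The map $(z,x,y)\mapsto T_z(x,y)$ is jointly norm continuous,
and it is holomorphic in $z$.
\end{thm}

In the proof we add a constant to $V_1$ so that $H\ge1$, and we write $P_s:=e^{-s\sqrt{2H}}$. We first
construct evaluation maps for this semi-group.

\begin{lem}\label{lem-eval}
Assume {\rm(K)}. For every $s>0$, there is a norm continuous $e_s:B\to\cB(\sH,\sF)$ such that
$\vt e_s$ is locally bounded and, for all $\Psi\in\sH$,
$$
(P_s\Psi)(x)=W_xe_s(x)\Psi,\quad\text{a.e. $x\in B$.}
$$
Each $e_s(x)$ has a dense range. If $B'$ is a ball, $\zeta\in C_0^\infty(B)$ equals $1$ on $B'$, and
$\iota\psi:=W\zeta\theta^{-2}\psi$, then
\begin{equation}\label{initial}
\|e_s(x)\iota-\theta^{-2}\|\longrightarrow0,\quad s\downarrow0,\quad\text{locally uniformly in $x\in B'$.}
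\end{equation}
\end{lem}

\begin{proof}
Put $U(s,x):=W_x^*(P_s\Psi)(x)$. Since $\frac12\partial_s^2P_s=HP_s$, Lem.~\ref{lem-gauge} shows that
$(\cL-\frac12\partial_s^2)U=0$ on $(0,\infty)\times B$. This operator has the form \eqref{def-L} in
dimension $d=\nu+1$. By Prop.~\ref{prop-local}, the functions $U$ with $\|\Psi\|\le1$ are locally
equicontinuous and the functions $\vt U$ are locally uniformly bounded. We define $e_s(x)\Psi:=U(s,x)$ by
means of the continuous representative. As $s\mapsto P_s\Psi$ is continuous in $\sH$, this represents
$W^*P_s\Psi$ for every $s>0$.

To prove \eqref{initial}, let $|\theta^2\psi|\le1$ and $\Psi:=W\zeta\psi\in\cQ(H)$. Then
$s\mapsto P_s\Psi$ is continuous in $\cQ(H)$ and continuously differentiable in $\sH$ on $[0,\infty)$.
On $(-1,1)\times B'$ we define
$$
\tilde U(s,x):=\operatorname{sgn}(s)\big(U(|s|,x)-\psi\big).
$$
Since $U(0,\cdot)=\psi$ on $B'$, this function is continuously differentiable in $s$ with values in
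$L^2(B',\sF)$. Hence no boundary term arises at $s=0$, and
$$
(\cL-\tfrac12\partial_s^2)\tilde U=-\operatorname{sgn}(s)
\big(\Hf+\tfrac12\cA'^2+Z+a(F_1)+a(F_2)^*\big)\psi.
$$
By Lem.~\ref{lem-comm1}, the right hand side meets the assumptions of Prop.~\ref{prop-local} up to a
constant factor, with $X_1=-\operatorname{sgn}(s)\theta^{-1/2}a(F_2)^*\psi$. Moreover,
$\|\tilde U\|_{L^2}\le c$. The functions $\tilde U$ are therefore locally equicontinuous. They are odd in
$s$, so they vanish at $s=0$. This proves \eqref{initial}.

Finally, $e_{s+s'}(x)=e_s(x)P_{s'}$, and $P_{s'}$ has a dense range. So the closure of the range of
$e_s(x)$ does not depend on $s$. It contains $\cD(\theta^2)$ by \eqref{initial}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-main}]
{\em Step 1: Sufficiency.} Assume (K) and put $p(x):=W_xe_1(x)$. If $\Psi$ has compact support in $B$,
then $P_1\Psi=P_1^*\Psi=\int p(y)^*\Psi(y)\Id y$. The operator $M_z:=P_1^{-2}e^{-zH}$ is bounded and norm
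holomorphic for $\Re z>0$, and $e^{-zH}=P_1M_zP_1$. Hence $e^{-zH}$ has the kernel
\begin{equation}\label{kernel}
T_z(x,y)=p(x)M_zp(y)^*=W_x\big\{e_1(x)M_ze_1(y)^*\big\}W_y^*.
\end{equation}
This proves the first assertion in (2). If (C) holds, then $p$ is norm continuous by \eqref{W-Lip} and
the local boundedness of $\vt e_1$. The operator $T_t(x,x)$ is injective, because $M_t$ is positive and
injective and $p(x)$ has a dense range. Furthermore, $p(x)\Psi$ is the value at $x$ of the continuous
representative of $P_1\Psi$, so $p$ does not depend on the ball. This proves (3) and the ``if'' parts of
(1) and (2).

{\em Step 2: Factorization of a continuous kernel.} From now on we suppose that $e^{-tH}$ has a
continuous kernel on $B$. With mollifiers $\delta_\ve$, put $k_\ve(x)\Psi:=(\delta_\ve*e^{-tH/2}\Psi)(x)$.
Then $k_\ve(x)k_{\ve'}(y)^*$ is a mollification of $T_t$ and converges to $T_t(x,y)$ in norm, locally
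uniformly, as $\ve,\ve'\downarrow0$. Since $\|X\|^2=\|XX^*\|$, it follows that
$\|k_\ve(x)-k_{\ve'}(x)\|\to0$ locally uniformly. The limit $k:B\to\cB(\sH,\sF)$ is norm continuous, and
\begin{equation}\label{factor}
k(\cdot)\Psi=e^{-tH/2}\Psi\quad\text{a.e. on $B$},\qquad T_t(x,y)=k(x)k(y)^*.
\end{equation}

{\em Step 3: Necessity of {\rm(C)}, given {\rm(K)}.} For $s,R>0$, the operator $P_s1_{[1,R]}(H)$ is
$e^{-tH/2}$ times a bounded operator. By \eqref{factor} and the separability of $\sH$,
$W_xe_s(x)1_{[1,R]}(H)$ thus agrees a.e. with a norm continuous function. Since
$e_s(x)=e_{s/2}(x)P_{s/2}$, we may let $R\to\infty$ and get the same for $W_xe_s(x)$. By \eqref{initial} we
get the same for $W_x\theta^{-2}$. Then we get it for $W_x\theta^{-1/2}$, because $\theta^{-1/2}$ is the norm
limit of $\theta^{-1/2}1_{[1,R]}(\theta)$.

Let $K\subset B$ be compact. For $x,x'\in K$ outside a null set, put $f:=\Lambda_x-\Lambda_{x'}$. By what we
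just showed and \eqref{coherent},
$$
\sup_{\|\omega^{1/2}h\|\le1}\big|e^{i(\lambda_x-\lambda_{x'})-\|f\|^2/2+2i\Re\SP{f}{h}}-1\big|
\longrightarrow0,\quad\text{uniformly, as $|x-x'|\to0$.}
$$
The choice $h=0$ gives $\|f\|\to0$ and $e^{i(\lambda_x-\lambda_{x'})}\to1$. As $h$ varies,
$\Re\SP{f}{h}$ covers the interval $(-\|f\|_\ff,\|f\|_\ff)$, so $\|f\|_\ff\to0$ as well. Thus $\Lambda$ is
continuous in $\fk$, and $e^{i\lambda}=e^{i\tilde\lambda}$ with a continuous real $\tilde\lambda$ on $B$.
Locally, $\tilde\lambda$ is a smooth function of $e^{i\lambda}\in H^1(B)$. Hence $\lambda-\tilde\lambda$ is a
$2\pi\mathbb Z$-valued element of $H^1_\loc(B)$, that is, a constant. This proves (C) and completes the
proof of (2).

It remains to derive (K) when the kernel is non-degenerate. We fix $x_0\in B$ and prove (K) near $x_0$.

{\em Step 4: The energy density of a continuous solution is of Kato class.} By \eqref{factor}, $k(x_0)$
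has a dense range. So we find $\Psi\in\cD(H)$ such that $u:=e^{-tH/2}\Psi$ is as close to $\psi_0$ as we
please on a small ball $N$ about $x_0$. Both $u$ and $Hu=e^{-tH/2}H\Psi$ are continuous on $B$. Testing
with $\eta u$, for real $\eta\in C_0^\infty(B)$, we get
$\frac14\Delta|u|^2=\fe(u,u)-\Re\SP{u}{Hu}$. By \eqref{rb} and Hyp.~\ref{hyp},
$$
\mathcal E:=\tfrac12|Du|^2+\tfrac12|\Hf^{1/2}u|^2+V_+|u|^2\le\tfrac14\Delta|u|^2+q,\qquad
0\le q\in\cK_\loc(B).
$$
Let $\Gamma_r$ be the Dirichlet Green function of $\{|z|<r\}$ with pole at $0$, extended by zero, and let
$\sigma_r$ be the normalized surface measure on $\{|z|=r\}$. Then
$$
\Gamma_r*\mathcal E\le\tfrac14\big(\sigma_r*|u|^2-|u|^2\big)+\Gamma_r*q
$$
a.e., and the right hand side goes to zero locally uniformly as $r\downarrow0$. By Fatou's lemma the
resulting local bounds on $\Gamma_r*\mathcal E$ hold at every point. For small $r$ we have
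$\Gamma_r\ge c\gamma_\nu$ on $\{|z|<r^2\}$. Thus $\mathcal E\in\cK_\loc(B)$, and in particular
$V_+\in\cK_\loc(N)$.

{\em Step 5: A gauge adapted to $u$.} Let $\Pi:\sF\to\CC\oplus\fh$ select the vacuum and one-boson parts
of the first spin component. We write $\CC\oplus\fh=\fr+i\fr$ and define $\Re$ and $\Im$ accordingly. For
$\eta,\eta'\in\fr$,
$$
\Pi\Phi(\eta)\psi_0=\eta,\quad\|\Pi\Phi(\eta)\|\le c\|\eta\|,\quad
\|\Pi\Phi(\eta)\Phi(\eta')\|\le c\|\eta\|\|\eta'\|.
$$
Hence $\eta\mapsto\Pi W(\eta)^*$ is continuously differentiable in the operator norm, with derivative
$\eta'\mapsto-i\Pi\Phi(\eta')W(\eta)^*$. The map $(\eta,\psi)\mapsto\Im\Pi W(\eta)^*\psi$ vanishes at
$(0,\psi_0)$, and its $\eta$-derivative there is minus the identity on $\fr$. By the implicit function
theorem, its zeros near $(0,\psi_0)$ are given by a $C^1$-map $\eta=\Xi(\psi)$.

On $N$ we put $\xi_1=(\lambda_1,\Lambda_1):=\Xi(u)$ and $u':=W(\xi_1)^*u$. Then $\xi_1$ is continuous and in
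$W^{1,1}_\loc(N,\fr)$, and $\Im\Pi u'=0$. We may assume that $|u'-\psi_0|\le\ve$ on $N$, with $\ve\le\frac12$
as small as we please. Put $\bb_1:=\bb-\nabla\xi_1$. Differentiating $\Im\Pi u'=0$ and inserting
$\nabla u=Du+i\Phi(\bb)u$, we find
$$
\Re\Pi\Phi(\bb_1)u'=-\Im\Pi W(\xi_1)^*Du.
$$
The left hand side differs from $\bb_1$ by at most $c\ve\|\bb_1\|$. For small $\ve$, therefore,
\begin{equation}\label{nec1}
\|\bb-\nabla\xi_1\|\le2|Du|\quad\text{a.e. on $N$.}
\end{equation}
Next, write $\Pi u'=(u_0',u_1')\in\fr$, so that $u_0'\ge\frac12$. For $f\in\fh_C\cap\fk$, \eqref{Weyl} gives
$$
\SP{W(\xi_1)\psi_0}{a(f)u}=\SP{f}{u_1'}+i\SP{f}{\Lambda_1}u_0',
$$
where both scalar products on the right are real. Thus
$|\SP{f}{\Lambda_1}|\le2\|f\|_\ff|\Hf^{1/2}u|$. Choosing $f=1_{\{\omega\le R\}}\omega\Lambda_1$ and letting
$R\to\infty$, we arrive at
\begin{equation}\label{nec2}
\|\omega^{1/2}\Lambda_1\|\le2|\Hf^{1/2}u|\quad\text{a.e. on $N$.}
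\end{equation}

{\em Step 6: Comparison of the two gauges.} Let $\zeta\in C_0^\infty(N,\RR)$ be equal to $1$ near $x_0$. Put
$E:=\chi\bb-\nabla(\zeta\xi_1)$ and $e:=m^{1/2}\zeta\xi_1$. By Step~4, \eqref{nec1}, \eqref{nec2}, and the
continuity of $\xi_1$, both are square-integrable and $\|E\|^2+\|e\|^2$ is in $\cK_\loc$ near $x_0$. The
function $v:=\zeta\xi_1-\xi$ solves $(m-\Delta)v=\Div E+m^{1/2}e$. Near $x_0$ we have
$$
\bb'=E+\nabla v,\qquad m^{1/2}\xi=e-m^{1/2}v.
$$
Lem.~\ref{lem-CZ} now yields (K) near $x_0$. So (K) holds on $B$, and Step~3 completes the proof of (1).
\end{proof}

In the most common situations the criterion can be read off from the coefficients:

\begin{cor}\label{cor-main}
Assume Hyp.~\ref{hyp}, let $H$ be a realization, and let $t>0$. Consider the condition
\begin{equation}\label{Kato-all}
V_++|A|^2+\|G\|^2\in\cK_\loc(\cO).
\end{equation}
{\rm(1)} If $\Div A=0$ and $\Div G=0$, then $e^{-tH}$ has a non-degenerate continuous kernel on $\cO$, if
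and only if \eqref{Kato-all} holds.

\smallskip\noindent
{\rm(2)} Assume \eqref{Kato-all}. Then $e^{-tH}$ has a continuous kernel on $\cO$, if and only if {\rm(C)}
holds on every ball $B$ with $\overline B\subset\cO$. This is the case if $\|\bb\|_\fk\in L^p_\loc$ for some
$p>\nu$, or if $\Div\bb$ is a function with $\|\Div\bb\|_\fk\in\cK_\loc$.
\end{cor}

\begin{proof}
(1): The function $\Div(\chi\bb)=\nabla\chi\cdot\bb$ vanishes near $\overline B$. By \eqref{Green},
$\|\nabla\xi\|_\fk$ and $\|m^{1/2}\xi\|_\fk$ are bounded on $B$. Hence (C) holds, and (K) is equivalent to
\eqref{Kato-all} on $B$.

(2): By Lem.~\ref{lem-CZ}, \eqref{Kato-all} implies (K), so Thm.~\ref{thm-main} applies. If
$\|\bb\|_\fk\in L^p_\loc$, we may assume $p<\infty$. Then $\xi=-(\nabla\cG_m)*(\chi\bb)$ is continuous by
\eqref{Green}, H\"older's inequality, and the continuity of translations in $L^p$. In the other case
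$\|\Div(\chi\bb)\|_\fk\in\cK(\RR^\nu)$. Cutting off the singularity of $\cG_m$, we see that
$\xi=-\cG_m*\Div(\chi\bb)$ is a uniform limit of Lipschitz functions.
\end{proof}

\begin{ex}\label{ex-loglog}
Condition (C) does not follow from \eqref{Kato-all}. Let $\nu\ge3$, $\cO=\{|x|<1/3\}$, $V=0$, $F=0$, and
$\bb=\eta\nabla\ell$, where $\ell(x):=\ln\ln(1/|x|)$ and $0\ne\eta\in\fr$ with $\|m\eta\|_\fk<\infty$. Then
$|\nabla\ell|^2=(|x|\ln|x|)^{-2}$ is in $\cK_\loc$; compare \cite[Rems.~2.2 and~2.5]{BHL2000}. If $0\in B$, then
$$
(m-\Delta)(\xi-\chi\ell\eta)=\Div(\ell\nabla\chi)\eta-\chi\ell\,m\eta
$$
is in every $L^p$ with $p<\infty$. So $\xi-\chi\ell\eta$ is bounded and $\xi$ is unbounded near $0$. No
realization has a continuous kernel on $B$, for any $t>0$.
\end{ex}

Finally, we show that the infra-red condition in Hyp.~\ref{hyp} cannot simply be omitted.

\begin{prop}\label{prop-IR}
Let $A$, $V$, and $F$ be as in Hyp.~\ref{hyp}, and let $G=G^0+G^1$ with a constant
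$G^0\in\fh^\nu\setminus\fk^\nu$ and $G^1\in L^2_\loc(\cO,\fk^\nu)$. Let $H$ be self-adjoint and bounded from
below. Suppose that its form is defined and given by $\int\fe$ on all $\zeta\psi_h$ with
$\zeta\in C_0^\infty(\cO)$ and $h\in\cD(\omega^{1/2})$. Then $e^{-tH}$ does not have a continuous kernel on any
ball, for any $t>0$.
\end{prop}

\begin{proof}
We find $h_n$ with $\|\omega^{1/2}h_n\|\le1$ such that $p_n:=2\Re\SP{G^0}{h_n}\in\RR^\nu$ satisfies
$|p_n|\to\infty$. Pick a real $\zeta\in C_0^\infty(B)$ with $\|\zeta\|=1$ and put
$\Psi_n(x):=e^{ip_n\cdot x}\zeta(x)\psi_{h_n}$. By \eqref{coherent},
$$
|(\vp(G_x)-p_n)\psi_{h_n}|^2=\|G_x\|^2+|2\Re\SP{G^1_x}{h_n}|^2\le\|G_x\|^2+4\|G_x^1\|_\ff^2.
$$
Hence $\sup_n\fq[\Psi_n,\Psi_n]<\infty$, and Jensen's inequality gives
$\inf_n\SP{\Psi_n}{e^{-tH}\Psi_n}>0$. If there were a continuous kernel on $B$, then
$$
\SP{\Psi_n}{e^{-tH}\Psi_n}\le\Big\|\iint e^{-ip_n\cdot(x-y)}\zeta(x)\zeta(y)T_t(x,y)\,\Id x\,\Id y\Big\|
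$$
would tend to zero by the Riemann-Lebesgue lemma for Bochner integrals.
\end{proof}

\begin{ex}
In Ex.~\ref{ex-QED}, let $g\in L^2$ and, if spin is included, $|k|^{1/2}g\in L^2$. Since
$|e^{-ik\cdot x}-1|\le2\wedge(|k||x|)$, the function $G_x-G_0$ is locally bounded in $\fk^\nu$. By
Cor.~\ref{cor-main}(1) and Prop.~\ref{prop-IR}, the standard model has a continuous kernel, if and only if
$\int|k|^{-1}g^2<\infty$.
\end{ex}

\section{Weighted continuity and Coulomb cusps}\label{sec-weights}

\noindent
In this section $\cO=\RR^\nu$, $A=0$, and $V$ is scalar and Kato decomposable, that is,
$V_+\in\cK_\loc(\RR^\nu)$ and $V_1\in\cK(\RR^\nu)$. Given a measurable $\vo:\cM\to[0,\infty)$, we consider
polynomial and exponential weights:
\begin{enumerate}
\item[(P)] $\Upsilon:=(1+\Id\Gamma(\vo))^\alpha$ and $\tau:=(1+\vo)^\alpha$, where $\alpha\ge0$ and
$\vo\le\omega$. We put $\delta:=\beta:=0$.
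\item[(E)] $\Upsilon:=e^{\Id\Gamma(\vo)}$ and $\tau:=e^\vo$, where $\vo\le\delta\omega$ and
$\beta:=2\sup_x\|\sinh(\vo)G_x\|_\ff^2<1$.
\end{enumerate}
We assume that $\|\tau G\|_\fk$, $\|\tau\Div G\|_\fk$, and $\|\tau F\|_\fk$ are bounded, the divergence
being a weak one. The Hamiltonian $H$ is the realization whose form is $\int\fe$ on
$\{u\in H^1(\RR^\nu,\sF):\theta^{1/2}u,V_+^{1/2}u\in L^2\}$. It has a non-degenerate continuous kernel by
Cor.~\ref{cor-main} and Thm.~\ref{thm-main}.

\begin{thm}\label{thm-weights}
Put $t_0:=\delta/(1-\beta)$. Under the above assumptions the following holds:

\smallskip\noindent
{\rm(1)} For $\Re z>2t_0$, the operator $\Upsilon T_z(x,y)\Upsilon$ is defined on $\cD(\Upsilon)$ and
bounded. Its closure is jointly norm continuous in $(z,x,y)$ and holomorphic in $z$. If
$V\in\cK(\RR^\nu)$, then it is uniformly continuous when $z$ is restricted to a compact set.

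\smallskip\noindent
{\rm(2)} Suppose that $V-\frac12\Delta J$ is locally bounded, for some locally Lipschitz continuous
$J:\RR^\nu\to\RR$. Then, for $\Re z>2t_0$ and every $\gamma<1$,
$$
(x,y)\longmapsto e^{-J(x)-J(y)}\,\Upsilon T_z(x,y)\Upsilon\quad\text{belongs to
$C^{1,\gamma}_\loc(\RR^{2\nu},\cB(\sF))$.}
$$
In particular, $\Upsilon T_z\Upsilon$ is locally Lipschitz continuous. For $t>0$, the map
$T_t(\cdot,x_0)$ is differentiable at $x_0$, if and only if $J$ is.
\end{thm}

\begin{proof}
{\em Step 1.} Let $n\ge0$, $1\le R<\infty$, $\sigma\in[0,1]$, and
$\Theta:=((\Upsilon\wedge R)(\vt\wedge R)^n)^\sigma$. This operator and its inverse preserve $\cQ(H)$.
Write $\Theta^{\pm1}\vp(G)\Theta^{\mp1}=\cA_{\mathrm s}\pm S$, where $\cA_{\mathrm s}$ is symmetric, and put
$D_{\mathrm s}:=\nabla-i\cA_{\mathrm s}$. For $u\in\cQ(H)$ and $w:=\Theta u$,
$$
\Re\SP{D\Theta^2u}{Du}=\Re\SP{D_{\mathrm s}w+iSw}{D_{\mathrm s}w-iSw}=|D_{\mathrm s}w|^2-|Sw|^2.
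$$
We estimate $S$ and the terms containing $F$ by Lem.~\ref{lem-comm2}. We estimate $V_1$ by \eqref{fb} and
$|\nabla|w||\le|D_{\mathrm s}w|$. For every $\ve>0$, and uniformly in $R$ and $\sigma$, this gives
\begin{equation}\label{coercive}
\Re\fq[\Theta^2u,u]\ge\tfrac14\|D_{\mathrm s}w\|^2+(1-\beta-\ve)\|\Hf^{1/2}w\|^2-c\|w\|^2.
\end{equation}
Let $t_1>t_0$. For $0\le t\le t_1$, let $\Theta_t$ be the weight with $\sigma=t/t_1$, and put
$w_t:=\Theta_te^{-tH}\Psi$. Since $\ln\Theta_{t_1}\le(\delta+\ve)\Hf+c$, \eqref{coercive} implies
$$
\frac12\frac{\Id}{\Id t}\|w_t\|^2\le\Big(\frac{\delta+\ve}{t_1}-(1-\beta-\ve)\Big)\|\Hf^{1/2}w_t\|^2+c\|w_t\|^2.
$$
The bracket is negative for small $\ve$. Letting $R\to\infty$ we see that $\Upsilon\vt^ne^{-t_1H}$ is
bounded, for all $n$ and all $t_1>t_0$. Then $\Upsilon\vt^nHe^{-t_1H}$ is bounded as well. For
$u=e^{-t_1H}\Psi$, the left hand side of \eqref{coercive} equals $\Re\SP{\Theta u}{\Theta Hu}\le c\|\Psi\|^2$.
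Hence
\begin{equation}\label{L2}
\|\theta^{1/2}\Upsilon\vt^ne^{-t_1H}\Psi\|+\|\nabla\Upsilon\vt^ne^{-t_1H}\Psi\|\le c_n\|\Psi\|.
\end{equation}

{\em Step 2.} We again assume $H\ge1$. Let $\|\Psi\|\le1$ and, for $n=0,1,2,\dots$,
$$
w_n(s,x):=\Upsilon\vt^n(e^{-t_1H}P_s\Psi)(x),\quad(s,x)\in(\tfrac12,2)\times\RR^\nu.
$$
From now on $\nabla$ and $\Delta$ refer to all $d=\nu+1$ variables. By \eqref{L2}, $w_n$ is bounded in
$H^1$ and $\theta^{1/2}w_n$ in $L^2$. By \eqref{ibp}, with $\bb$ in place of $\bb'$, and Lem.~\ref{lem-comm2},
\begin{equation}\label{eq-wn}
(\theta-\tfrac12\Delta+V)w_n=-i\cA_n\cdot\nabla w_n+y_n,\qquad|y_n|\le c|w_{n+1}|,
\end{equation}
where $\cA_n:=\Upsilon\vt^n\vp(G)\vt^{-n}\Upsilon^{-1}$ and its adjoint are bounded relative to $\vt^{1/2}$.
Testing with $\eta w_n$, $0\le\eta\in C_0^\infty$, we obtain
$$
-\Delta|w_n|^2+|\nabla w_n|^2\le4|V||w_n|^2+c|w_{n+1}|^2.
$$
On any bounded open $O$ with $\overline O\subset(\frac12,2)\times\RR^\nu$, Lem.~\ref{lem-sub} now gives
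$$
|w_n|^2+I(1_K|\nabla w_n|^2)\le c\big(1+I(|w_{n+1}|^2)\big)\quad\text{a.e. on $K$.}
$$
By Young's inequality, $I$ maps $L^p(O)$ into $L^r(O)$ if $1/r=1/p-1/d$. We start from
$|w_{n+d}|^2\in L^1$ and apply this $d$ times on shrinking domains. It follows that every $w_n$ is locally
bounded, and then that $I(1_K|\nabla w_n|^2)\le c$ on $K$. Lem.~\ref{lem-cont}, applied to \eqref{eq-wn} with
$n=0$ and $Y_1=0$, shows that the functions $w_0$ are locally equicontinuous.

With $p$ as in \eqref{kernel}, the map $x\mapsto p_\Upsilon(x):=\Upsilon p(x)e^{-t_1H}\in\cB(\sH,\sF)$ is
therefore norm continuous. If $V\in\cK(\RR^\nu)$, then all constants are invariant under translations, and
$p_\Upsilon$ is bounded and uniformly continuous. For $\Re z>2t_1$, we have
\begin{equation}\label{w-kernel}
\Upsilon T_z(x,y)\Upsilon\subset p_\Upsilon(x)M_{z-2t_1}p_\Upsilon(y)^*.
\end{equation}
Since $t_1>t_0$ was arbitrary, this proves (1).

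{\em Step 3.} Put $v_n:=e^{-J}w_n$. In the resulting equation $V$ only appears in the combination
$V-\frac12\Delta J-\frac12|\nabla J|^2$, and the only other new term is a multiple of
$\nabla J\cdot\nabla v_n$. Hence, on compact sets,
$$
(\theta-\tfrac12\Delta)v_n=h_n,\qquad|h_n|\le c(1+|\nabla v_{n+1}|).
$$
We multiply $v_n$ by a cut-off function, convolve with $2\cG_{2\theta}$, and use \eqref{Green}. This gives
$$
|\nabla v_n|\le c+c\,|\cdot|^{1-d}*(1_O|\nabla v_{n+1}|)\quad\text{a.e. on $K$.}
$$
On bounded sets this convolution maps $L^p$ into $L^r$ if $1/r=1/p-1/(2d)$. Starting from $L^2$, we see
after $d$ steps that every $\nabla v_n$ is locally bounded. So $h_0$ is locally bounded. The bounds
$c|z|^{1-d}$ and $c|z|^{-d}$ on the first and second derivatives of $\cG_{2\theta}$ then imply
$$
|\nabla v_0(X)-\nabla v_0(X')|\le c|X-X'|\ln(2+1/|X-X'|),\quad X,X'\in K.
$$
All constants are uniform in $\|\Psi\|\le1$. Thus $e^{-J}p_\Upsilon$ is of class $C^{1,\gamma}_\loc$ in the
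operator norm, and \eqref{w-kernel} proves the first assertion of (2).

We may apply this with $\Upsilon=1$ and $t_0=0$. Since $T_t(x_0,x_0)\ne0$, there is some $\psi$ such that
the $C^1$-function $e^{-J}\SP{\psi}{T_t(\cdot,x_0)\psi}$ does not vanish at $x_0$. This proves the last
assertion.
\end{proof}

\begin{rem}
Case (P) contains the polynomial weights of \cite[Thm.~9.1]{Matte2016}, under weaker hypotheses. For
exponential weights, \cite[Table~1]{Matte2016} requires a quantity of the type
$\sup_x\|\vo^{1/2}e^\vo G_x\|$ to be small, with an unspecified constant. Our condition $\beta<1$ takes its
place; note that $\beta\le2\delta\sup_x\|\vo^{1/2}e^\vo G_x\|^2$. We do not know whether $\beta<1$ is optimal.
\end{rem}

\begin{ex}
In Ex.~\ref{ex-QED}, assume that $\int(|k|^{-1}+|k|^2)g^2<\infty$. For nuclei with charges $Z_l>0$ at the
positions $R_l$, the Coulomb potential equals $\frac12\Delta J$ with
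$$
J(x)=-\sum_{j,l}Z_l|x_j-R_l|+\frac12\sum_{i<j}|x_i-x_j|.
$$
The kernel of the standard model is thus locally Lipschitz continuous in the operator norm, for every
number of electrons and every coupling strength. If exactly one of the distances in $J$ vanishes at $x_0$,
then $T_t(\cdot,x_0)$ is not differentiable at $x_0$.
\end{ex}

\appendix

\section{Commutator estimates}\label{app-comm}

\noindent
For $\uk=(k_1,\dots,k_n)$ and a function $\vk$ on $\cM$, we write $\vk(\uk):=\sum_j\vk(k_j)$. We also put
$\tilde\omega:=\omega\wedge1$ and $\vt(\uk):=1+\tilde\omega(\uk)$. If $b(k,\uk)$ is measurable and symmetric in
$\uk$, we define
$$
(a_b(f)\psi)^{(n)}(\uk):=(n+1)^{1/2}\int b(k,\uk)\overline{f(k)}\psi^{(n+1)}(k,\uk)\Id\mu(k).
$$
Let $\Theta$ be the operator of multiplication by a positive symmetric function $\Theta(\uk)$, and let
$r(k,\uk):=\Theta(k,\uk)/\Theta(\uk)$. Then $\Theta^{\mp1}a(f)\Theta^{\pm1}=a_{r^{\pm1}}(f)$, and the conjugates
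of $a^\dagger(f)$ are the adjoints of these operators.

We shall use the following {\em domination principle}. The vectors $a_b(f)\psi$ and $a_b(f)^*\psi$ are
bounded pointwise by the expressions obtained on replacing $b$, $f$, and $\psi$ by their absolute values.
These expressions are additive and monotone in $|b|$. Taking the absolute value of $\psi$ does not change
the norms in \eqref{rb}. In particular, \eqref{rb} applies to $a_b(f)$ and its adjoint with $\tau f$ on the
right hand sides, if $|b(k,\uk)|\le\tau(k)$.

\begin{lem}\label{lem-Schur}
Let $\vk,\tau\ge0$. Assume that $b(k,\uk)=0$ if $\vk(k)=0$, and that
$|b(k,\uk)|^2(\vk(k)+\vk(\uk))\le\tau(k)^2\vk(k)$. Then $\|a_b(f)\|\le\|\tau f\|$.
\end{lem}

\begin{proof}
With the convention $0/0:=0$, the Cauchy-Schwarz inequality gives
$$
|(a_b(f)\psi)^{(n)}(\uk)|^2\le\|\tau f\|^2(n+1)\int\frac{\vk(k)}{\vk(k)+\vk(\uk)}|\psi^{(n+1)}(k,\uk)|^2\Id\mu(k).
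$$
After integration over $\uk$, the symmetry of $\psi^{(n+1)}$ allows us to replace the fraction by its
average over the $n+1$ variables, which is at most $1/(n+1)$.
\end{proof}

\begin{lem}\label{lem-comm1}
Let $\Theta=h(\vt)$, where $h>0$ and $|h'(t)|\le5h(t)/t$ on $[1,\infty)$. Put
$R(f):=\Theta\vp(f)\Theta^{-1}-\vp(f)$. Then, with a universal constant $c$,
\begin{gather*}
|\Theta^{\pm1}a(f)\Theta^{\mp1}\psi|\le c\|f\|_\ff|\Hf^{1/2}\psi|,\qquad
|\Theta^{\pm1}\vp(f)\Theta^{\mp1}\psi|\le c\|f\|_\fk|\vt^{1/2}\psi|,\\
\|\vt^{1/2}R(f)\|+\|R(f)\vt^{1/2}\|\le c\|f\|.
\end{gather*}
\end{lem}

\begin{proof}
We have $|r^{\pm1}-1|\le c\tilde\omega(k)/\vt(\uk)\le c$, so the first line follows by domination. Since
$\vt(k,\uk)\le2\vt(\uk)$, each operator in the second line is a sum of terms $a_b(f)$ and $a_b(f)^*$ with
$|b|\le c\tilde\omega(k)\vt(\uk)^{-1/2}$. Lem.~\ref{lem-Schur} applies with $\vk=\tilde\omega$ and constant $\tau$.
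\end{proof}

\begin{lem}\label{lem-comm2}
Let $\Upsilon$ and $\tau$ be given by {\rm(P)} or {\rm(E)} in Sect.~\ref{sec-weights}. Let
$\Theta=((\Upsilon\wedge R)(\vt\wedge R)^n)^\sigma$ with $n\ge0$, $1\le R\le\infty$, and $0\le\sigma\le1$. Then,
uniformly in $R$ and $\sigma$,
\begin{gather*}
|\Theta^{\pm1}a(f)\Theta^{\mp1}\psi|+|\Theta^{\pm1}a^\dagger(f)\Theta^{\mp1}\psi|\le c\|\tau f\|_\fk|\vt^{1/2}\psi|,\\
\tfrac12\big|(\Theta\vp(f)\Theta^{-1}-\Theta^{-1}\vp(f)\Theta)\psi\big|
\le2\|\sinh(\vo)f\|_\ff|\Hf^{1/2}\psi|+c\|\tau f\||\psi|.
\end{gather*}
In the case {\rm(P)}, the term containing $\sinh(\vo)$ can be omitted.
\end{lem}

\begin{proof}
We have $1\le r\le r_1r_2$ with $r_2:=(1+\tilde\omega(k)/\vt(\uk))^n\le2^n$. Here $r_1:=e^{\vo(k)}$ in the case
(E), while $r_1:=(1+s)^\alpha$ with $s:=\vo(k)/(1+\vo(\uk))$ in the case (P). Thus $r\le2^n\tau(k)$, and the
first bound follows by domination.

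The operator in the second bound is a sum of one term $a_b(f)$ and one term $a_{b'}(f)^*$, with
$|b|=|b'|=\sinh(\ln r)$. Put $b_0:=\tau(k)\tilde\omega(k)/\vt(\uk)$. Lem.~\ref{lem-Schur} with $\vk=\tilde\omega$
gives $\|a_{b_0}(|f|)\|\le\|\tau f\|$. In the case (E), the mean value theorem yields
$\sinh(\ln r)\le\sinh(\vo(k))+cb_0$, and we conclude by domination and \eqref{rb}. In the case (P),
$\sinh(\ln r)\le r-1\le2^n(r_1-1)+cb_0$. The summand $r_1-1$ is covered by Lem.~\ref{lem-Schur} with
$\vk=\vo$, because
$$
((1+s)^\alpha-1)^2\,\frac{\vo(k)+\vo(\uk)}{\vo(k)}\le((1+s)^\alpha-1)^2\Big(1+\frac1s\Big)
\le c(1+s)^{2\alpha}\le c\tau(k)^2.\qedhere
$$
\end{proof}

\end{document}
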